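\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}
\newtheorem{Cor}{Corollary}
\newtheorem{Prop}[Cor]{Proposition}
\newtheorem{Lem}[Cor]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Cor]{Definition}
\newtheorem{Rem}[Cor]{Remark}

\renewcommand\ge{\geqslant} \renewcommand\le{\leqslant}
\def\R{\mathbb R} \def\C{\mathbb C} \def\Q{\mathbb Q} \def\K{\mathbb K}
\def\e{\varepsilon}
\def\cL{\mathcal L} \def\cF{\mathcal F} \def\cI{\mathcal I}
\def\poly{\operatorname{poly}} \def\sgn{\operatorname{sgn}}
\def\Re{\operatorname{Re}}
\def\alg{\mathrm{alg}} \def\trans{\mathrm{trans}}

\begin{document}

\title{Wilkie's conjecture for linear Pfaffian chains of unbounded length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Let $X\subset\R^n$ be given by equations and inequalities in the
  solutions of a triangular linear differential system of rank $t$. We
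  bound the number of rational points of height $H$ in the
  transcendental part of $X$ by a polynomial in $t$, in $\log H$ and
  in the degrees. The polynomial depends only on $n$. This covers sums
  of arbitrarily many exponentials and iterated integrals of arbitrary
  weight, on unbounded domains. For quadratic Pfaffian chains no such
  bound exists.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Main results}

A semialgebraic set has \emph{complexity} $\beta$ if it is a Boolean
combination of at most $\beta$ inequalities of degree at most $\beta$.
Let $U\subset\R^n$ be open and semialgebraic of complexity $D$. A
\emph{linear Pfaffian chain} of length $t$ and degree $D$ is a tuple of
analytic functions $f_1,\ldots,f_t:U\to\R$ with
\begin{equation}\label{eq:chain}
  R\,\frac{\partial f_i}{\partial x_l}=\sum_{j\le i}A_{ijl}\,f_j,
  \qquad 1\le i\le t,\quad 1\le l\le n,
\end{equation}
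where $R,A_{ijl}\in\R[x]$ have degree at most $D$ and $R$ has no zeros
in $U$. A \emph{linear Pfaffian function} is a sum $f=\sum P_if_i$ with
$P_i\in\R[x]$ of degree at most $D$. We write $X\in\cL_{t,D}$ if
$X\subset U$ is a Boolean combination of at most $D$ sets $\{f>0\}$,
all over one such chain. The domain may be unbounded and the
coefficients are arbitrary real numbers.

As in \cite{pw}, the set $X^\trans$ is what remains of $X$ after
deleting all of its connected semialgebraic subsets of positive
dimension. By $X(g,H)$ we mean the set of $x\in X$ with
$[\Q(x):\Q]\le g$ whose coordinates have multiplicative Weil height at
most $H$.

\begin{Thm}\label{thm:main}
  Let $X\subset\R^n$ belong to $\cL_{t,D}$. Then
  \begin{equation}
    \#X^\trans(g,H)\le\poly_n(t,D,g,\log H).
  \end{equation}
\end{Thm}

In the theorem of Binyamini, Novikov and Zak \cite{bnz} the length of
the chain is part of the \emph{format}, on which both the degree and
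the coefficients of the bounding polynomial depend. In
Theorem~\ref{thm:main} it is one of the arguments of that polynomial.
For the exponential function, the setting of Wilkie's conjecture, this
gives the following.

\begin{Cor}
  Let $X\subset(0,\infty)^n$ be a Boolean combination of inequalities
  between sums of terms $P(x)\,x^a e^{Q(x)}$, where $a\in\R^n$ and
  $P,Q\in\R[x]$ have degree at most $D$. If there are $t$ terms in
  all, then $\#X^\trans(g,H)\le\poly_n(t,D,g,\log H)$.
\end{Cor}
\begin{proof}
  The functions $x^ae^{Q}$ satisfy a diagonal system~\eqref{eq:chain}
  with $R=x_1\cdots x_n$.
\end{proof}

Non-diagonal chains come from iterated integrals. Suppose that $I_0=1$
and $I_k'=u_kI_{k-1}$ for $k\le w$, where each $u_k'/u_k$ is rational
(the d'Alembertian functions of \cite{ap}). Then the products
$I_ku_{k+1}\cdots u_w$ form a linear chain of length $w+1$ ending with
$I_w$. Polylogarithms, hyperlogarithms, the error function and
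hyperelliptic integrals are all of this form. Theorem~\ref{thm:main}
applies to sums of such functions evaluated at polynomials, with a
bound polynomial in the weight and in the number of summands.

Theorem~\ref{thm:main} follows from a statement in the style of the
block counting theorems.

\begin{Thm}\label{thm:blocks}
  Let $X\subset\R^n$ belong to $\cL_{t,D}$ and let $Z\subset\R^n$ be
  semialgebraic of complexity $\beta$. There are connected
  semialgebraic sets $S_\eta\subset Z\cap U$, whose number and
  complexity are $\poly_n(t,D,\beta,g,\log H)$, such that each point of
  $(X\cap Z)(g,H)$ lies in the interior of $X\cap S_\eta$ relative to
  $S_\eta$ for some $\eta$.
\end{Thm}

If $S_\eta$ is not a singleton then such an interior point lies on a
semialgebraic arc in $X$. Taking $Z=\R^n$ therefore gives
Theorem~\ref{thm:main}. Other choices of $Z$ let us add conditions of
bounded format, which may contain quantifiers.

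\begin{Cor}\label{cor:mixed}
  Let $X\in\cL_{t,D}$, and let $Y$ be a restricted sub-Pfaffian set of
  format $\cF$ and degree $D$ in the sense of \cite{bnz}. Then
  $\#(X\cap Y)^\trans(g,H)\le\poly_\cF(t,D,g,\log H)$.
\end{Cor}
\begin{proof}
  By \cite[Theorem~2]{bnz}, the set $Y(g,H)$ is covered by
  $\poly_\cF(D,g,\log H)$ subsets of $Y$, each relatively open in a
  semialgebraic set $Z$ of complexity $\poly_n(g,\log H)$. Apply
  Theorem~\ref{thm:blocks} to each $Z$.
\end{proof}

\begin{Rem}
  Linearity cannot be dropped. On $(0,1)$ the functions
  \begin{equation*}
    \cot\tfrac{\pi x}2,\quad \sin^2\tfrac{\pi x}2,\quad
    \cos\pi x,\quad\sin\pi x,\quad\ldots,\quad
    \cos 2^k\pi x,\quad\sin 2^k\pi x
  \end{equation*}
  form a Pfaffian chain of length $2k+4$ with quadratic right-hand
  sides. The last one has $2^k-1$ isolated rational zeros of height at
  most $2^k$.
\end{Rem}

\begin{Rem}
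  Our results do not allow quantifiers to be applied to the long
  chain. We have not been able to prove Theorem~\ref{thm:main} for
  projections of sets in $\cL_{t,D}$. For fixed $t$, the results of
  \cite{bnz} thus cover sets that we do not treat.
\end{Rem}

\subsection{An approximation lemma}

Put $J:=[-1,1]$ and let $0<\e<1/2$. We call $Y\subset\R^m$
\emph{$\e$-thin of degree $d$} if there is a nonzero $P\in\R[x]$ of
degree at most $d$ such that every point of $Y$ is within
$\ell_\infty$-distance $\e$ of a real zero of $P$. The geometric
content of the paper is the following lemma.

\begin{Lem}\label{lem:approx}
  Let $S\subset U$ be a semialgebraic set of complexity $\beta$ which
  is the graph of an analytic map $\psi$ on a connected open set
  $C\subset\R^m$. Let $f$ be a linear Pfaffian function, over a chain
  of length $t$ and degree $D$, that does not vanish identically on
  $S$. Then
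  \begin{equation}
    \{x\in C\cap J^m: f(x,\psi(x))=0\}
  \end{equation}
  is $\e$-thin of degree $\poly_n(t,D,\beta,|\log\e|)$.
\end{Lem}

There are two difficulties, and they can occur together. The functions
$f_i$ may vary arbitrarily fast, and the terms of $f$ may cancel on $S$
to arbitrarily high precision. We handle both by rewriting $f$, on each
of a small number of charts, as a sum of exponentials with bounded
amplitudes between which little cancellation is possible
(Proposition~\ref{prop:prep}).

\subsection{Background}

\subsubsection{The Wilkie conjecture}
Building on the determinant method of Bombieri and Pila \cite{bp}, Pila
and Wilkie \cite{pw} proved $\#X^\trans(1,H)=O_{X,\e}(H^\e)$ in every
o-minimal structure. Wilkie conjectured a polylogarithmic bound for
$\R_{\exp}$. Such bounds were obtained for Pfaffian curves by Pila
\cite{pila} and for restricted elementary functions by Binyamini and
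Novikov \cite{bn:re}. The conjecture itself was proved in \cite{bnz}.
Recently Binyamini, Carmon and Novikov \cite{bcn} made the bound in
$\R_{\exp}$ uniform over sets of given format and degree, and Carmon
\cite{carmon} treated analytically generated sharply o-minimal
structures. All of these results fix the number of transcendental
functions before the polynomial is chosen.

\subsubsection{The length of the chain}
The proof in \cite{bnz} rests on Khovanskii's bound \cite{khovanskii}
for the number of solutions of a Pfaffian system, which contains the
factor $2^{t(t-1)/2}$. A factor of this kind remains in the bound of
Bihan and Sottile \cite{bs} for sums of monomials, the simplest linear
chains. We avoid it by never intersecting two transcendental
hypersurfaces. At each step a single function is restricted to a
semialgebraic set, and its zero set is described only up to an error
$\e$. As observed in \cite{bnz}, an error with $|\log\e|$ polynomial in
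$g$ and $\log H$ does not affect the counting.

The closest precedent for polynomial dependence on $t$ is the theorem
of Koiran, Portier and Tavenas \cite{kpt} on the real intersections of
a sparse plane curve with a curve of low degree. They too restrict the
long sum to an algebraic set, and then use Wronskians as in \cite{vp}.
For isolated roots of sparse polynomial systems over a number field see
also the $p$-adic approach of Rojas \cite{rojas}.

\subsubsection{Sources of the method}
Analytic charts that omit an $\e$-neighborhood of a hypersurface go
back to Yomdin \cite{yomdin}, and Lemma~\ref{lem:avoid} is an
elementary relative of the complex cells of \cite{bn:cells}. The
construction in \S\ref{sec:least} is a weighted, multivariate form of
the Frobenius factorization of a differential operator. Integration
along paths on which an exponential is monotone is a standard device
for singularly perturbed systems \cite{wasow}. Lemma~\ref{lem:turan} is
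modeled on the inequalities of Tur\'an and Nazarov \cite{nazarov}.

\subsection{Asymptotic notation}

The symbol $\poly_n(a,b,\ldots)$ stands for a quantity bounded by a
polynomial in $a,b,\ldots$ that depends only on $n$. The polynomial may
change from line to line. We freely use that in fixed dimension,
quantifier elimination and cylindrical decomposition of semialgebraic
sets have polynomial complexity \cite{bpr}.

We write $|\cdot|$ for the $\ell_\infty$-norm of a point of $\C^m$ and
for the $\ell_1$-norm of a covector, and set $\Delta_r:=\{|z|<r\}$. A
holomorphic function, map or form is \emph{real} if it is real at real
points.

\section{Charts}

\subsection{Algebraic charts and subdivision}

A meromorphic function $h$ on a connected domain is \emph{algebraic of
degree $\beta$} if $Q(z,h(z))=0$ for a nonzero polynomial $Q$ of degree
at most $\beta$. If $y_1,\ldots,y_k$ are such functions of $m$
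variables, then the graph of $y$ lies in an irreducible $m$-dimensional
variety of degree at most $\beta^k$. B\'ezout's theorem then gives two
facts.
\begin{enumerate}
\item[(A1)] If $Q(z,y,h)=0$, where $\deg Q\le d$ and
  $Q(z,y(z),\cdot)\not\equiv0$, then $h$ is algebraic of degree
  $d\beta^k$.
\item[(A2)] If $k=m$ then $y$ maps a hypersurface of degree $d$ into a
  hypersurface of degree at most $d\beta^m$.
\end{enumerate}
By (A1), a bounded number of arithmetic operations, derivatives and
compositions with local isomorphisms increases degrees polynomially.

\begin{Def}
  A \emph{chart} of complexity $\beta$ is a real holomorphic map
  $\phi:\Delta_4\to\Delta_2$ whose coordinates are algebraic of degree
  $\beta$, with $|\det d\phi|\ge e^{-\beta}$ everywhere. An
  \emph{$\e$-atlas} of complexity $\beta$ for $Y\subset J^m$ is a
  family of at most $\beta$ such charts for which
  $Y\setminus\bigcup\phi(J^m)$ is $\e$-thin of degree $\beta$.
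\end{Def}

A chart is $1$-Lipschitz on $\Delta_2$ by the Cauchy estimate. By (A2)
it therefore maps $\e$-thin subsets of $J^m$ to $\e$-thin sets, with a
polynomial increase in degree. Consequently atlases can be
\emph{refined}: if each chart of an $\e$-atlas is composed with the
charts of some $\e$-atlas for $J^m$, the result is an $\e$-atlas of
polynomially bounded complexity.

The simplest refinement is the \emph{subdivision of order $q\ge8$}. It
uses the maps $z\mapsto z_0+z/q$, where $z_0$ runs over the centers of
the $q^m$ equal subcubes of $J^m$. We call a holomorphic function or
$1$-form $h$ on $\Delta_4$ \emph{$\tau$-constant} if
\begin{equation}
  |h(z)-h(0)|\le\tau|h(0)|\qquad\text{for all }z\in\Delta_4.
\end{equation}
This includes the case $h\equiv0$.

\begin{Lem}\label{lem:subdiv}
  Let $h$ be holomorphic on $\Delta_4$, let $\beta\ge1$ and let
  $0<\tau<1$. Suppose that either
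  \begin{enumerate}
  \item[(a)] $h$ is an algebraic function of degree $\beta$ without
    zeros, or
  \item[(b)] $h$ is a $1$-form with $|h-v|\le|v|/2$ on $\Delta_2$ for
    some constant covector $v$.
  \end{enumerate}
  Then the pullbacks of $h$ under a subdivision of order at least
  $c_m\beta/\tau$ are $\tau$-constant, where $c_m$ depends only on $m$.
\end{Lem}
\begin{proof}
  Case (b) follows from the Cauchy estimate. In case (a), on a generic
  line parallel to a coordinate axis $h$ is constant or takes each
  value at most $\beta$ times. So the image of $\log h$ on that line
  contains no disc of radius $\pi(\beta+1)$. Bloch's theorem and
  continuity give $|d\log h|=O_m(\beta)$ on $\Delta_3$.
\end{proof}

\subsection{Avoiding a hypersurface}

\begin{Lem}\label{lem:avoid}
  Let $P\in\R[x_1,\ldots,x_m]$ be nonzero of degree $d$. There is an
  $\e$-atlas for $J^m$ of complexity $\poly_m(d,|\log\e|)$ whose charts
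  map $\Delta_4$ into $\{P\ne0\}$ and have the form
  \begin{equation}\label{eq:shape}
    \phi(z',s)=(\phi'(z'),\,c(z')+\lambda s),\qquad\lambda\in\R.
  \end{equation}
\end{Lem}
\begin{proof}
  We use induction on $m$, the case $m=0$ being empty. Write
  $x=(x',y)$ and replace $P$ by $yP$. Let $a(x')$ be the leading
  coefficient of $P$ in $y$, and let $y_i$ be its roots over
  $\R(x')$. One of them is $0$. Set
  \begin{equation*}
    P':=a\prod_{i,j,k}a\,(2y_i-y_j-y_k),\qquad
    P'':=\prod_{j,k}a\,(2y-y_j-y_k),
  \end{equation*}
  omitting zero factors from $P'$. These products are Galois invariant
  and the $ay_i$ are integral over $\R[x']$. Hence they are nonzero
  real polynomials, of degree $\poly(d)$.

  Take an atlas for $J^{m-1}$ avoiding $\{P'=0\}$. Over each of its
  charts $\phi'$ the roots $y_i$ are holomorphic, and each
  $2y_i-y_j-y_k$ vanishes nowhere or identically. After a subdivision
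  all of these combinations are $0.01$-constant.

  Consider $(x',y)\in J^m$ with $x'=\phi'(z_0')$ and $z_0'\in J^{m-1}$.
  We may assume that it is at distance more than $\e$ from the real
  zeros of $P''$. Choose $j$ so that $\Re y_j(z_0')$ is nearest to $y$.
  Let $y_k(z'):=\overline{y_j(\bar z')}$ be the conjugate root, and put
  $c_0:=(y_j+y_k)/2$ and $\rho:=y-c_0(z_0')$. Then $\e\le|\rho|\le1$.
  Choose $b=\pm1.01^{-q}$, with $q\ge0$ an integer, of the sign of
  $\rho$ and with $|b|\le|\rho|<1.01|b|$. Define
  \begin{equation*}
    \phi(z',s):=\big(\phi'(z'),\,c_0(z')+b(1+s/100)\big).
  \end{equation*}
  Then $(x',y)\in\phi(J^m)$, and only $\poly_m(d,|\log\e|)$ maps $\phi$
  arise in this way.

  Suppose that $P(\phi(z',s))=0$ at a point of $\Delta_4$. Then some
  $h=y_i-c_0$ satisfies $|h(z')-b|\le0.04|b|$. Since $h$ is
  $0.01$-constant,
  \begin{equation*}
    |y_i(z_0')-y|=|h(z_0')-\rho|\le0.1|b|<|\rho|,
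  \end{equation*}
  contrary to the choice of $j$. So $\phi$ avoids $\{P=0\}$.

  We have $\det d\phi=(b/100)\det d\phi'$. Because $0$ is a root, $c_0$
  is $0.01$-constant, and so $|\phi|\le4$. Subdivide to a bounded order
  and discard the maps for which $\phi(J^m)$ misses $J^m$. The
  remaining maps take values in $\Delta_2$.
\end{proof}

\subsection{Closed forms}

We will also need differentials to be nearly constant. This does not
follow by applying Lemma~\ref{lem:avoid} to their coefficients, since
the coefficients change with the chart. For closed forms an induction
is nevertheless possible.

\begin{Lem}\label{lem:forms}
  Consider at most $\beta$ closed real holomorphic $1$-forms on
  $\Delta_4$ with algebraic coefficients of degree $\beta$. There is an
  $\e$-atlas for $J^m$ of complexity $\poly_m(\beta,|\log\e|)$ on whose
  charts their pullbacks are $\frac12$-constant.
\end{Lem}
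\begin{proof}
  We again use induction on $m$, with coordinates $(x',y)$. Put
  $\tau=1/32$. For each form $\alpha$ let $a:=\alpha(\partial_y)$. If
  $a\not\equiv0$, its zeros are zeros of the constant term of its
  minimal polynomial. Apply Lemma~\ref{lem:avoid} to the product of
  these constant terms. By~\eqref{eq:shape} we have
  $(\phi^*\alpha)(\partial_s)=\lambda\,a\circ\phi$. After a subdivision
  we may therefore assume that every $a$ is $\tau$-constant.

  Let $\alpha'$ be the restriction of $\alpha$ to $\{y=0\}$. As
  $\alpha$ is closed,
  \begin{equation*}
    \alpha=\alpha'+a(0)\,dy+dE,\qquad
    E:=\int_0^y\big(a(x',\zeta)-a(0)\big)\,d\zeta,
  \end{equation*}
  and $|E|\le4\tau|a(0)|$. By induction and subdivision, choose an
  atlas $\{\phi'\}$ for $J^{m-1}$ making every $\phi'^*\alpha'$
  $\tau$-constant. Take the charts
  \begin{equation*}
    \phi(z',s):=(\phi'(z'),\,(k+s)/8),\qquad k=\pm1,\pm3,\pm5,\pm7.
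  \end{equation*}
  With $v:=(\phi'^*\alpha')(0)+\frac18a(0)\,ds$, the Cauchy estimate
  for $E\circ\phi$ gives
  \begin{equation*}
    |\phi^*\alpha-v|\le\tau|(\phi'^*\alpha')(0)|+2\tau|a(0)|
    \le16\tau|v|=|v|/2\qquad\text{on }\Delta_2.
  \end{equation*}
  Lemma~\ref{lem:subdiv}(b) completes the proof.
\end{proof}

\begin{Prop}\label{prop:charts}
  Let $C\subset\R^m$ be open, connected and semialgebraic of complexity
  $\beta$, and let $0<\tau<1$. Consider at most $\beta$ functions and
  closed $1$-forms on $C$, all real meromorphic and algebraic of degree
  $\beta$. Then $C\cap J^m$ has an $\e$-atlas of complexity
  $\poly_m(\beta,1/\tau,|\log\e|)$ whose charts send real points into
  $C$, and on which all the pullbacks extend holomorphically to
  $\Delta_4$ and are $\tau$-constant.
\end{Prop}
\begin{proof}
  For each nonzero function or coefficient of a form, take the leading
  coefficient, constant term and discriminant of its minimal
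  polynomial. Let $P$ be the product of all of these and of the nonzero
  polynomials defining $C$. Apply Lemma~\ref{lem:avoid} and keep the
  charts for which $\phi(J^m)$ meets $C$. Their real images are
  connected and avoid $\partial C$, so they lie in $C$. Since
  $\Delta_4$ is simply connected, the nonzero functions and
  coefficients extend to it holomorphically and without zeros. Now
  refine by Lemma~\ref{lem:forms} and then by Lemma~\ref{lem:subdiv}.
\end{proof}

\section{Preparation of linear Pfaffian functions}

We work in the setting of Lemma~\ref{lem:approx} and view $f$ and the
$f_i$ as functions on $C$. In this section and the next, $\poly$
without arguments means $\poly_n(t,D,\beta,|\log\e|)$.

\begin{Prop}\label{prop:prep}
  There exist $K\ge2$ with $\log K=\poly$, and an $\e$-atlas for
  $C\cap J^m$ of complexity $\poly$, with the following property. For
  each chart $\phi$ one can write
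  \begin{equation}
    f\circ\phi=\sum_{i=1}^s e^{\Lambda_i}h_i,\qquad 1\le s\le t,
  \end{equation}
  where $\Lambda_i,h_i$ are real holomorphic on $\Delta_4$ and
  \begin{enumerate}
  \item every $d(\Lambda_i-\Lambda_j)$ is $\frac12$-constant;
  \item $|h_i|\le K$ on $\Delta_2$;
  \item there are linear differential operators $L_i$ of order less
    than $t$, with coefficients bounded by $K$ on $\Delta_2$, such that
    \begin{equation}\label{eq:detect}
      L_ih_i=1,\qquad L_i(e^{\Lambda_j-\Lambda_i}h_j)=0\quad\text{for }j>i.
    \end{equation}
  \end{enumerate}
\end{Prop}

No bound on the $\Lambda_i$ is asserted. Condition (3) is what limits
cancellation. The proof takes up the rest of this section.

\subsection{Reduction to an integrable system}

Let $\K:=\R(x,\psi)$, a field of real meromorphic functions on $C$. It
is closed under $\partial_l:=\partial/\partial x_l$. Call an element
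\emph{moderate} if it is a quotient of polynomials in $(x,\psi)$ of
degree $\poly_n(t,D,\beta)$. By (A1), moderate elements are algebraic
of polynomially bounded degree. With $F:=(f_1,\ldots,f_t)^T$ we have
\begin{equation}\label{eq:system}
  \partial_lF=A_lF,\qquad f=pF,
\end{equation}
where the $A_l$ are lower triangular, $p$ is a row, and all entries are
moderate.

For a row $w\in\K^t$ put $\nabla_lw:=\partial_lw+wA_l$, so that
$\partial_l(wF)=(\nabla_lw)F$. Two operations preserve moderateness.
The first is applying at most $t$ operators of this kind to a row: over
a common denominator for $w$, the $A_l$ and the $\partial_l\psi$, each
application raises degrees by a fixed additive amount. The second is
solving a linear system of polynomial size by Cramer's rule. We will
use a bounded number of rounds of each.

The commutators $[\nabla_l,\nabla_{l'}]$ are $\K$-linear and their
images annihilate $F$. Let $N\subset\K^t$ be the smallest
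$\nabla$-stable subspace containing these images. It annihilates $F$,
and it is spanned by the images of the $[\nabla_l,\nabla_{l'}]e_i$
under fewer than $t$ operators. Thus $N$ has a moderate basis.

Retain those $f_i$ for which
$e_i\notin N+\langle e_1,\ldots,e_{i-1}\rangle$. Modulo $N$, every other
$e_i$ is a moderate combination of earlier retained ones. Passing to
$\K^t/N$ gives a system of the form~\eqref{eq:system}, of no greater
length, in which the $\nabla_l$ commute. We assume this from now on. In
particular the diagonal forms
\begin{equation}
  \alpha_i:=\sum_l(A_l)_{ii}\,dx_l
\end{equation}
are closed.

\subsection{A least-squares factorization}\label{sec:least}

Fix an index $i$, which we mostly omit from the notation. Delete the
first $i-1$ entries of $p$ and the first $i-1$ rows and columns of
$A_l$. Then subtract $(A_l)_{ii}$ times the identity from $A_l$. The new
system, indexed by $i,\ldots,t$, is integrable and has diagonal entries
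$\lambda_{kl}:=(\alpha_k-\alpha_i)(\partial_l)$. We call its solutions
\emph{$i$-solutions}. From now on $\nabla_l$ refers to this system, and
$p_\gamma:=\nabla^\gamma p$ for a multi-index $\gamma$.

For $i\le k\le t$ let $E_k$ be the space of vectors $a=(a_\gamma)$ over
$\K$ indexed by the multi-indices of order at most $t-k$. Extension by
zeros gives $E_t\subset\cdots\subset E_i$. We use the standard scalar
product and the Euclidean norm $\|\cdot\|$ on these spaces. Orthogonal
projections exist because $\K$ consists of real functions. Put
\begin{equation*}
  w(a):=\sum_\gamma a_\gamma p_\gamma,\qquad
  V_k:=\{a\in E_k: w(a)_j=0\text{ for all }j>k\}.
\end{equation*}
Call $k$ \emph{active} if the functional $a\mapsto w(a)_k$ is nonzero on
$V_k$. In that case let $u_k\in V_k$ be the vector orthogonal to the
kernel of this functional with $w(u_k)_k=1$, and put $w_k:=w(u_k)$.
Thus $u_k$ is the shortest combination of derivatives of $p$, of order
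at most $t-k$, whose last nonzero entry is a $1$ in position $k$. Sums
over $j$ below run over active indices.

\begin{Lem}\label{lem:expand}
  If $a\in V_k$ then $w(a)=\sum_{j\le k}b_jw_j$, where $b_j\in\K$ and
  $|b_j|\,\|u_j\|\le\|a\|$ at all points of $C$ where these functions
  are defined.
\end{Lem}
\begin{proof}
  If $k$ is inactive then $w(a)_k=0$. If $k$ is active, put
  $b_k:=w(a)_k$. Then $a=b_ku_k+(a-b_ku_k)$ is an orthogonal
  decomposition, so both summands have norm at most $\|a\|$. In either
  case the remaining vector lies in $V_{k-1}$, or has $w=0$ when $k=i$.
  Now continue downward in $k$.
\end{proof}

Apply the lemma to $p=p_0$. We get
\begin{equation}\label{eq:p}
  p=\sum_jr_jw_j,\qquad |r_j|\,\|u_j\|\le1.
\end{equation}
Next let $k$ be active. Since $w_k$ ends with a $1$ in position $k$, the
row $\nabla_lw_k-\lambda_{kl}w_k$ vanishes in positions $k,\ldots,t$. It
is zero if $k=i$. Otherwise it equals $w(a)$ for
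\begin{equation*}
  a=\partial_lu_k-\lambda_{kl}u_k+\sigma_lu_k\in V_{k-1},
\end{equation*}
where $\sigma_l$ shifts the $l$-th entry of the multi-indices by one.
Hence
\begin{equation}\label{eq:w}
  \begin{gathered}
    \nabla_lw_k=\lambda_{kl}w_k+\sum_{j<k}b_{kjl}\,w_j,\\
    |b_{kjl}|\,\|u_j\|\le\|\partial_lu_k\|+(1+|\lambda_{kl}|)\|u_k\|.
  \end{gathered}
\end{equation}
Each $u_k$ is obtained from the $p_\gamma$ by linear algebra,
independently of the other $u_j$. The $r_j$ and $b_{kjl}$ solve
unitriangular linear systems. All of these elements are therefore
moderate.

\subsection{Bounded primitives}

\begin{Lem}\label{lem:primitive}
  Let $\Lambda$ be a function and $\theta$ a $1$-form, both real
  holomorphic on $\Delta_4$. Suppose that $d\Lambda$ is
  $\frac1{12t}$-constant, that $e^{-\Lambda}\theta$ is closed, and that
  $|\theta|\le M$ on $\overline\Delta_r$, where $2\le r\le3$. Then
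  $dY=Y\,d\Lambda+\theta$ has a real holomorphic solution on $\Delta_4$
  with
  \begin{equation}
    |Y|\le\frac{24\,tM}{1+|d\Lambda(0)|}\qquad\text{on }\overline\Delta_{r-1/t}.
  \end{equation}
\end{Lem}
\begin{proof}
  Let $v:=d\Lambda(0)$ and $q:=(r\sgn v_1,\ldots,r\sgn v_m)$, and set
  \begin{equation*}
    Y(z):=e^{\Lambda(z)}\int_q^ze^{-\Lambda}\theta.
  \end{equation*}
  If $|z|\le r-1/t$ then $\Re v(q-z)\ge|v|/t$ and $|q-z|\le6$. For
  $0\le s\le1$ it follows that
  \begin{equation*}
    \frac{d}{ds}\Re\Lambda(z+s(q-z))\ge\frac{|v|}t-\frac{6|v|}{12t}=\frac{|v|}{2t}.
  \end{equation*}
  Integrating along this segment gives $|Y(z)|\le6M\min(1,2t/|v|)$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:prep}}

Apply Proposition~\ref{prop:charts} with $\tau=1/(12t)$. As forms take
all $\alpha_k-\alpha_i$. As functions take the entries of the original
$A_l$ and $p$, together with the entries of $p_\gamma$ and $u_k$ and the
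elements $r_j,b_{kjl}$ for every $i$.

Fix a chart $\phi$ and regard all these objects as living on
$\Delta_4$. Let $\Lambda_i$ be a real primitive of $\alpha_i$. Below,
$K_0$ denotes various quantities with $\log K_0=\poly$. The norms of
$d\phi$ and $(d\phi)^{-1}$ are at most $K_0$ on $\overline\Delta_3$.

Fix $i$. For active $k$ put
\begin{equation*}
  \rho_k:=\|u_k(0)\|>0,\qquad\nu_k:=1+|d(\Lambda_k-\Lambda_i)(0)|.
\end{equation*}
We have $\|u_k\|\le2\rho_k$ on $\Delta_4$, so
$\|\partial_lu_k(0)\|\le K_0\rho_k$. Also $|\lambda_{kl}(0)|\le K_0\nu_k$.
Evaluate~\eqref{eq:p} and~\eqref{eq:w} at $0$. Since $r_j$ and $b_{kjl}$
are $\tau$-constant, we obtain
\begin{equation}\label{eq:bounds}
  |r_j|\le2/\rho_j,\qquad|b_{kjl}|\le K_0\,\nu_k\,\rho_k/\rho_j
  \qquad\text{on }\Delta_4.
\end{equation}

For any $i$-solution $G$ the functions $Y_k=w_kG$, with $k$ active,
satisfy
\begin{equation}\label{eq:Y}
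  dY_k=Y_k\,d(\Lambda_k-\Lambda_i)+\theta_k,\qquad
  \theta_k:=\sum_{j<k}\sum_lb_{kjl}\,Y_j\,d\phi_l.
\end{equation}
An $i$-solution exists with any value at $0$, and the rows $w_k(0)$ are
linearly independent. Hence~\eqref{eq:Y} is solvable for all initial
values. In particular, whenever the $Y_j$ with $j<k$ solve their
equations, the form $e^{\Lambda_i-\Lambda_k}\theta_k$ is closed.

We now choose a particular real solution of~\eqref{eq:Y}. If $i$ is
inactive, take all $Y_k=0$. If $i$ is active, take $Y_i=\rho_i$ and
define the other $Y_k$ in increasing order by Lemma~\ref{lem:primitive}.
The factor $\nu_k$ in~\eqref{eq:bounds} cancels against the denominator
in that lemma. By induction,
\begin{equation*}
  |Y_k|\le K_0^{\,k-i}\rho_k\qquad\text{on }\overline\Delta_{3-(k-i)/t}.
\end{equation*}

Let $G^{(i)}$ be the $i$-solution whose value at $0$ is determined by
$w_kG^{(i)}=Y_k$ for active $k$ and $G^{(i)}_k=1$ for inactive $k$. By
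uniqueness, $w_kG^{(i)}=Y_k$ everywhere. Thus
\begin{equation*}
  h_i:=pG^{(i)}=\sum_jr_jY_j
\end{equation*}
is bounded by $2tK_0^t$ on $\Delta_2$. It is zero if $i$ is inactive.

The entry $G_i^{(i)}$ is a nonzero constant, equal to $\rho_i$ or $1$.
So the vectors $e^{\Lambda_i}(0,\ldots,0,G^{(i)})$ form a real basis of
solutions of~\eqref{eq:system}, and
\begin{equation*}
  f\circ\phi=\sum_ic_ie^{\Lambda_i}h_i,\qquad c_i\in\R.
\end{equation*}

Suppose that $i$ is active. Then $w_i=e_i$, and the operator
\begin{equation*}
  L_i:=\rho_i^{-1}\sum_\gamma(u_i)_\gamma\,\partial^\gamma
\end{equation*}
satisfies $L_i(pG)=G_i/\rho_i$ for every $i$-solution $G$. Take
$G=G^{(i)}$, and then $G=e^{\Lambda_j-\Lambda_i}(0,\ldots,0,G^{(j)})$
with $j>i$. This gives~\eqref{eq:detect}. The order of $L_i$ is at most
$t-i$. When $L_i$ is rewritten in the coordinates $z$, the Cauchy
estimates bound its coefficients on $\Delta_2$ by $K_0^t$.

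Finally, discard the indices that are inactive in their own
construction or have $c_i=0$. At least one index remains, since
$f\circ\phi\not\equiv0$. Add $\log|c_i|$ to $\Lambda_i$, and multiply
$h_i$ and $L_i$ by $\sgn c_i$. \qed

\section{Proof of the approximation lemma}

Charts map thin sets to thin sets. It is therefore enough to fix a chart
from Proposition~\ref{prop:prep} and show that the zero set of
$\sum e^{\Lambda_i}h_i$ in $J^m$ is $\e$-thin of degree $\poly$. Put
\begin{equation}
  \omega_{ij}:=|d(\Lambda_i-\Lambda_j)(0)|.
\end{equation}
These numbers satisfy the triangle inequality. An \emph{$\e$-cube} is a
closed axis-parallel cube of side $\e$ contained in $J^m$.

\subsection{A Tur\'an-type inequality}

\begin{Lem}\label{lem:turan}
  Let $W\ge1$. There is $\delta\in(0,1)$ with
  $|\log\delta|=\poly_m(t,\log K,\log W,|\log\e|)$ such that the
  following holds. If $\cI$ is a nonempty set of indices with
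  $\omega_{ij}\le W$ for $i,j\in\cI$, then every $\e$-cube contains a
  point where
  \begin{equation}
    \Big|\sum_{j\in\cI}e^{\Lambda_j}h_j\Big|\ge\delta\max_{j\in\cI}e^{\Lambda_j}.
  \end{equation}
\end{Lem}
\begin{proof}
  All indices in this proof lie in $\cI$. Let $z$ be the center of the
  cube. Subtract from every $\Lambda_j$ the one that is largest at $z$.
  This changes neither the claim nor~\eqref{eq:detect}. Now
  $\max_je^{\Lambda_j(z)}=1$, and $|\Lambda_j-\Lambda_j(z)|\le2$ on the
  polydisc of radius $1/W$ about $z$.

  Let $\varphi:=\sum_je^{\Lambda_j}h_j$, and let $M$ be the largest
  modulus at $z$ of a derivative of $\varphi$ of order less than $t$.
  By~\eqref{eq:detect},
  \begin{equation*}
    1=L_i(e^{-\Lambda_i}\varphi)-\sum_{j<i}L_i(e^{\Lambda_j-\Lambda_i}h_j).
  \end{equation*}
  The Leibniz rule and the Cauchy estimates give
  \begin{equation*}
    e^{\Lambda_i(z)}\le K_1\Big(M+\sum_{j<i}e^{\Lambda_j(z)}\Big),
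    \qquad K_1=(tKW)^{O_m(t)}.
  \end{equation*}
  Induction on $i$ yields $M\ge(1+K_1)^{-t}$.

  Let $T$ be the Taylor polynomial of $\varphi$ of degree $t-1$ at $z$.
  Consider the real cube of radius $\rho\le\frac12\min(\e,1/W)$ about
  $z$. On it we have
  \begin{equation*}
    \max|T|\ge\frac{M}{t!}\,(3^{-m}\rho)^{t-1},\qquad
    |\varphi-T|\le2e^2tK(\rho W)^t.
  \end{equation*}
  The first inequality holds because a polynomial of degree $d$ that is
  bounded by $1$ on $J^m$ is bounded by $3^{md}$ on $\overline\Delta_1$.
  The second is the Cauchy estimate. The second bound has one more
  power of $\rho$ than the first. It is thus at most half of the first
  for some $\rho$ with $|\log\rho|=\poly_m(t,\log K,\log W,|\log\e|)$.
  Since $e^{\Lambda_j}\le e^2$ on this cube, the lemma follows.
\end{proof}

\subsection{Covering the zero set}

We use the following criterion. Suppose that
\begin{equation*}
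  B=\{z\in J^m:P_1(z)\le0,\ldots,P_r(z)\le0\}
\end{equation*}
contains no $\e$-cube. Then $B$ is $\e$-thin of degree $\sum\deg P_k$.
Indeed, each $z\in B$ lies in an $\e$-cube. Some $P_k$ is positive at a
point of that cube, and so it has a zero in the cube.

Let $\delta$ be given by Lemma~\ref{lem:turan} with $2W$ in place of
$W$. Since $|\log\delta|$ is polynomial in $\log W$, we can choose $W$
with $\log W=\poly$ so that
\begin{equation}\label{eq:Theta}
  \Theta:=\log(4tK/\delta)\le\e W/20.
\end{equation}
Fix $i$. Put $\ell_j:=\Lambda_j-\Lambda_i$, and
\begin{equation*}
  \cI:=\{j:\omega_{ij}\le W\},\qquad\varphi:=\sum_{j\in\cI}e^{\ell_j}h_j.
\end{equation*}
It suffices to treat the zeros $z\in J^m$ of $f\circ\phi$ at which all
$\ell_j(z)\le0$. At such a zero, either $|\ell_j(z)|\le\Theta$ for some
$j\notin\cI$, or else
\begin{equation}\label{eq:small}
  |\varphi(z)|\le tKe^{-\Theta}=\delta/4.
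\end{equation}

\subsubsection{The first case}
Let $j\notin\cI$ and $\omega:=\omega_{ij}>W$. Since $d\ell_j$ is
$\frac12$-constant, $|\ell_j-\ell_j(0)|\le3\omega$ on $\Delta_2$. So a
Taylor polynomial $P$ of degree $O(|\log\e|)$ satisfies
$|P-\ell_j|\le\e\omega/20$ on $J^m$. By~\eqref{eq:Theta}, the points of
$J^m$ with $|\ell_j|\le\Theta$ lie in
\begin{equation*}
  B:=\{z\in J^m:|P(z)|\le\e\omega/10\}.
\end{equation*}
On $B$ we have $|\ell_j|\le3\e\omega/20$. On any $\e$-cube, however,
$\ell_j$ increases by at least $\e\omega/2$ along a segment with
direction vector $\e\sgn d\ell_j(0)$. Hence $B$ contains no $\e$-cube,
and the criterion applies.

\subsubsection{The second case}
We replace the exponential by a rational function, as in \cite{cmv}. For
$\Sigma_d(y):=\sum_{k\le d}y^k/k!$ one has
\begin{equation*}
  0\le1/\Sigma_d(y)-e^{-y}\le2e^{-d/6}\qquad\text{for }y\ge0.
\end{equation*}
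For $y\le d/6$ this follows from $e^y-\Sigma_d(y)\le2^{-d}$, and for
larger $y$ from monotonicity.

Let $\delta':=\delta/(100tK)$. Choose $d=\poly$ so that
$E(y):=e/\Sigma_d(1-y)$ is within $\delta'$ of $e^y$ for all $y\le1$.
For $j\in\cI$ choose Taylor polynomials $P_j$ of $\ell_j$ and $Q_j$ of
$h_j$ with error at most $\delta'$ on $J^m$. Their degrees are $\poly$,
because $|\ell_j-\ell_j(0)|\le3W$ and $|h_j|\le K$ on $\Delta_2$. Put
\begin{equation*}
  \Phi:=\sum_{j\in\cI}E(P_j)\,Q_j.
\end{equation*}
At points of $J^m$ where all $P_j\le1$ we have
$|\Phi-\varphi|\le\delta/4$. Thus the zeros satisfying~\eqref{eq:small}
lie in
\begin{equation*}
  B:=\{z\in J^m:P_j(z)\le1\text{ for all }j\in\cI,\ |\Phi(z)|\le\delta/2\}.
\end{equation*}
On $B$ we have $|\varphi|\le3\delta/4$. Since $i\in\cI$,
Lemma~\ref{lem:turan} gives a point with $|\varphi|\ge\delta$ in every
$\e$-cube. So $B$ contains no $\e$-cube. After clearing denominators,
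which are positive where all $P_j\le1$, the set $B$ is defined by
inequalities of total degree $\poly$. The criterion applies again, and
Lemma~\ref{lem:approx} is proved. \qed

\section{Point counting}

The arithmetic input is the following consequence of \cite{bnz}, applied
only to semialgebraic sets.

\begin{Prop}\label{prop:interp}
  There is $\e>0$ with $|\log\e|=\poly_m(g,\log H)$ such that the
  following holds. If $Y\subset[\frac14,\frac34]^m$ is $\e$-thin of
  degree $\beta$, then $Y(g,H)$ lies in a real algebraic hypersurface of
  degree $\poly_m(\beta,g,\log H)$.
\end{Prop}
\begin{proof}
  For $m=1$ it suffices to note that distinct numbers of degree at most
  $g$ and height at most $H$ differ by at least $(2H^2)^{-g^2}$.

  Let $m\ge2$. Call a map $(0,1)^{m-1}\to(0,1)^m$ an \emph{$r$-map} if
  its derivatives of order at most $r$ are bounded by $1$. The
  interpolation proposition of \cite[\S6]{bnz} provides $r$, $d$ and
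  $\e_0$, with $r,d,|\log\e_0|=\poly_m(g,\log H)$, such that the points
  of $(0,1)^m(g,H)$ within $\e_0$ of the image of an $r$-map lie on one
  hypersurface of degree $d$. By the parametrization lemma of
  \cite[\S1.2]{bnz}, a semialgebraic subset of $(0,1)^m$ of complexity
  $\beta$ and dimension less than $m$ lies within $\e$ of the images of
  $\poly_m(\beta,r,|\log\e|)$ $r$-maps.

  Take $\e=\min(\e_0/3,1/8)$. Apply these two statements to
  $\{P=0\}\cap[\frac18,\frac78]^m$, where $P$ witnesses that $Y$ is
  thin, and take the union of the resulting hypersurfaces.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:blocks}]
  The points in question have coordinates of modulus at most $H^g$. We
  may assume that $H$ is an integer. The substitution
  $x_l\mapsto(x_l+2H^g)/(4H^g)$ moves the points into
  $[\frac14,\frac34]^n$. It preserves $t$, $D$ and $\beta$, and replaces
  $H$ by at most $16H^{2g+1}$. So it is enough to treat points in this
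  cube. We use induction on $m:=\dim Z$. If $m=0$, take the points of
  $Z\cap U$ as the sets $S_\eta$.

  Let $m>0$. By cylindrical decomposition, $Z\cap U$ is the union of a
  set $Z'$ of dimension less than $m$ and of $\poly_n(D,\beta)$ cells
  $S$, all of complexity $\poly_n(D,\beta)$. We can arrange that each
  $S$, after a permutation of the coordinates, is the graph of an
  analytic map on a connected open subset of $\R^m$. These cells go into
  our collection.

  Let $f$ be one of the functions defining $X$, and suppose that it does
  not vanish identically on $S$. Apply Lemma~\ref{lem:approx} with the
  $\e$ of Proposition~\ref{prop:interp}. It follows that the zeros of
  $f$ in $S(g,H)\cap[\frac14,\frac34]^n$ project into a hypersurface of
  $\R^m$ of degree $\poly_n(t,D,\beta,g,\log H)$. Add to $Z'$ the part
  of $S$ lying over this hypersurface, for every such pair $(S,f)$. The
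  enlarged $Z'$ still has dimension less than $m$, and its complexity is
  $\poly_n(t,D,\beta,g,\log H)$. The inductive hypothesis therefore
  accounts for the points of $X\cap Z'$.

  Any remaining point $x$ of $(X\cap Z)(g,H)$ lies in some cell $S$.
  Each function defining $X$ either vanishes identically on $S$ or is
  nonzero at $x$. All their signs are thus constant near $x$ in $S$, so
  $x$ is an interior point of $X\cap S$ relative to $S$. The induction
  has at most $n$ steps, so the bounds remain polynomial.
\end{proof}

\end{document}
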